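\documentclass{amsart}
\usepackage{amssymb, amsmath}

\title{The critical height of a regular endomorphism of $\AA^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\hcrit}{\hat{h}_{\mathrm{crit}}}
\newcommand{\hrel}{\hat{h}_{\mathrm{relcrit}}}
\newcommand{\hwt}{h_{\mathrm{wt}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
For an arbitrary regular polynomial endomorphism of $\AA^N$, we bound the sum of Lyapunov exponents and the critical height above and below in terms of the coefficients. The leading constants are optimal, and the errors depend only on the terms of top degree. This extends results of Ingram on the maps $AX^d+b$, and proves his conjecture that the relative critical height is a relative moduli height. When $N=2$, we show that the critical height is a moduli height away from the homogeneous lifts of flexible Latt\`es maps, and that these are the only non-trivial families of post-critically finite maps.
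\end{abstract}

\maketitle

\section{Introduction}

A monic, centred polynomial in one variable cannot have a large coefficient unless one of its critical points escapes quickly. Over $\CC$ this gives the compactness of the connectedness locus~\cite{bh}, and over $\Qbar$ it shows that post-critically finite (PCF) polynomials have bounded height~\cite{pcfpoly}. In~\cite{ingram}, Ingram proved analogous statements for the maps $AX^d+b$ on $\AA^N$, and asked whether they hold for all regular polynomial endomorphisms. We show that they do.

Fix $N, d\geq 2$. A \emph{regular} endomorphism of $\AA^N$ of degree $d$ is a map
\begin{equation}\label{eq:form}
f=F+F_1+\cdots+F_d,\qquad \Res(F)\neq 0,
\end{equation}
where $F$ is an $N$-tuple of forms of degree $d$, and $F_j$ is an $N$-tuple of forms of degree $d-j$. Such a map extends to $\PP^N$, and its restriction $f|_H$ to the hyperplane at infinity is induced by $F$. The barycentre of the fibre $f^{-1}(y)$ does not depend on $y$, and we call $f$ \emph{centred} if it is the origin. This can always be arranged by conjugating by a translation, and maps of the form $F+b$, with $b$ constant, are already centred. Writing $\|\cdot\|$ for the largest absolute value of a coefficient, we set
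\begin{gather*}
\rho(f)=\max_{1\leq j\leq d}\frac{1}{j}\log^+\|F_j\|,\\
\theta(F)=\log^+\|F\|+\log^+|\Res(F)^{-1}|+\log^+|2|.
\end{gather*}
Throughout, $q$ is the least prime factor of $d$.

Over $\CC$, let $L(f)$ be the sum of the Lyapunov exponents of the equilibrium measure. Bedford and Jonsson~\cite{bj} showed that $L(f)-L(f|_H)-\log d$ is non-negative. Our first result determines its order of growth.

\begin{theorem}\label{th:lyap}
There is a constant $C_1=C_1(N,d)$ such that every centred $f$ of the form~\eqref{eq:form} over $\CC$ satisfies
\[L(f)-L(f|_H)-\log d\geq \left(1-\frac1q\right)\rho(f)-C_1\theta(F)\]
and
\[L(f)-L(f|_H)-\log d\leq N(d-1)\rho(f)+C_1\theta(F).\]
For every $N$ and $d$, both coefficients of $\rho(f)$ are optimal. For maps of the form $f=F+b$, one may replace $1-1/q$ by $d-1$.
\end{theorem}

For $f=AX^d+b$ we have $\rho(f)=\frac1d\log^+\|b\|$. So we recover the coefficient $(d-1)/d$ of $\log^+\|b\|$ in the lower bound of~\cite[Theorem~1]{ingram}, and we reduce the coefficient $N(N+2)$ in the upper bound to $N(d-1)/d$. Unlike Ingram, we do not compute the constants in the error terms.

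Let $\mathsf{P}_d^N$ be the space of maps~\eqref{eq:form} up to affine conjugacy, let $\mathsf{M}_d^{N-1}$ be the moduli space of endomorphisms of $\PP^{N-1}$ of degree $d$, and let $\pi:\mathsf{P}_d^N\to\mathsf{M}_d^{N-1}$ send $f$ to $f|_H$. The following answers~\cite[Question~9]{ingram}.

\begin{corollary}\label{cor:proper}
The map $(\pi, L):\mathsf{P}_d^N(\CC)\to\mathsf{M}_d^{N-1}(\CC)\times\RR$ is proper. In particular, $\pi$ is proper on the locus where $L(f)=L(f|_H)+\log d$.
\end{corollary}

Over $\Qbar$, the role of $L(f)$ is played by the critical height $\hcrit(f)$, that is, the canonical height of the critical divisor, normalized to be additive in the divisor as in~\cite{ingram, pnheights}. The \emph{relative critical height} is
\[\hrel(f)=\hcrit(f)-\hcrit(f|_H).\]
Let $h(F)$ be the affine Weil height of the coefficients of $F$, and let $\hwt(f)$ be the weighted height obtained by summing $\rho(f)$ over all places. The next result extends~\cite[Theorem~3]{ingram}.

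\begin{theorem}\label{th:main}
There is a constant $C_2=C_2(N,d)$ such that every centred $f$ of the form~\eqref{eq:form} over $\Qbar$ satisfies
\[\hrel(f)\geq\left(1-\frac1q\right)\hwt(f)-C_2(h(F)+1)\]
and
\[\hrel(f)\leq N(d-1)\hwt(f)+C_2(h(F)+1).\]
Both coefficients of $\hwt(f)$ are optimal, and for $f=F+b$ one may replace $1-1/q$ by $d-1$.
\end{theorem}

For non-negative functions, write $A\ll B$ if $A\leq C(B+1)$ for some constant $C$, and $A\asymp B$ if $A\ll B\ll A$. Let $h_{\mathsf{P}}$ and $h_{\mathsf{M}}$ be non-negative ample Weil heights on $\mathsf{P}_d^N$ and $\mathsf{M}_d^{N-1}$. In coordinate-free terms, Theorem~\ref{th:main} proves~\cite[Conjecture~8]{ingram}.

\begin{corollary}\label{cor:conj}
On all of $\mathsf{P}_d^N(\Qbar)$ we have
\[h_{\mathsf{P}}(f)\asymp \hrel(f)+h_{\mathsf{M}}(f|_H).\]
In particular, $h_{\mathsf{P}}(f)\ll h_{\mathsf{M}}(f|_H)$ for PCF maps $f$.
\end{corollary}

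The same method gives rigidity over function fields. By a family of PCF maps over $k$ we mean a PCF map over the function field of a curve over $k$. A family is isotrivial if, after a finite extension, it is conjugate to a map defined over $k$.

\begin{theorem}\label{th:rigid}
Let $k$ be algebraically closed, of characteristic $0$ or $p>d$, and let $f$ be a family of PCF maps of the form~\eqref{eq:form} over $k$ with $f|_H$ isotrivial. In characteristic $p$, suppose either that $p>N(d-1)$, or that $f|_H$ has local degree less than $p$ outside a subset of codimension two. Then $f$ is isotrivial.
\end{theorem}

The condition on local degrees is automatic when $N=2$, and when $F=AX^d$. Thus Theorem~\ref{th:rigid} contains~\cite[Theorem~5]{ingram}, and it proves the relative rigidity conjecture over $\CC$ made in~\cite{pcfpn}. It also answers~\cite[Question~10]{ingram}, except when $N\geq 3$ and $d<p\leq N(d-1)$, where we have not been able to remove the extra hypothesis.

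In dimension two we can dispense with the error term at infinity. Let $\mathsf{L}\subseteq\mathsf{P}_d^2$ consist of the classes of homogeneous maps $f=F$ for which $f|_H$ is a flexible Latt\`es map. This is empty unless $d$ is a square, in which case it is a finite union of curves of PCF maps.

\begin{theorem}\label{th:plane}
We have $\hcrit\asymp h_{\mathsf{P}}$ on $(\mathsf{P}_d^2\setminus\mathsf{L})(\Qbar)$.
\end{theorem}

Since $\hcrit$ vanishes on $\mathsf{L}$, no smaller Zariski closed set can be removed.

\begin{corollary}\label{cor:plane}
The PCF points of $(\mathsf{P}_d^2\setminus\mathsf{L})(\CC)$ are defined over $\Qbar$ and have bounded height. In particular, only finitely many have a given degree over $\QQ$, and every curve of PCF maps in $\mathsf{P}_d^2$ lies in $\mathsf{L}$.
\end{corollary}

The comparison of $\hcrit$ with a moduli height was conjectured on $\mathsf{M}_d^1$, away from the Latt\`es maps, by Silverman~\cite{barbados}, and proved by Ingram~\cite{hcrit}. In higher dimension, Gauthier, Taflin, and Vigny~\cite{gtv} proved it on some dense Zariski open subset of $\mathsf{M}_d^N$. They also showed that the bifurcation measure on $\mathsf{P}_d^2$ is non-zero, which gives the comparison on some dense open subset of that space (see also~\cite{yz}, and~\cite{gt} for recent related work). These open sets are not explicit, and the description of the complement is posed as a problem in~\cite{gtv}. Theorem~\ref{th:plane} solves this problem for $\mathsf{P}_d^2$, while Theorem~\ref{th:main} has no exceptional set at all.

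Apart from~\cite{ingram}, the closest earlier work is Ingram's paper~\cite{pcfpn}. It treats the fibre of $\pi$ over the power map, using a different critical height, whose lower bounds are not known to transfer to $\hcrit$ (see~\cite{pnheights}). We take from~\cite{pcfpn} the weighted height, and the idea of applying the Nullstellensatz to the coefficients of the branch divisor. The relative rate of escape comes from~\cite{ingram}, and Lemma~\ref{lem:push} is essentially in~\cite{pnheights}. The new steps towards Theorems~\ref{th:lyap} and~\ref{th:main} are a sharp measure of how far the branch divisor is from being a cone, valid for every $F$, and a convexity argument which turns this into a rate of escape. Theorem~\ref{th:plane} needs a further argument over the Latt\`es locus.

Section~\ref{sec:branch} deals with the branch divisor, and Section~\ref{sec:push} with estimates over a valued field. These are combined in Section~\ref{sec:escape}, which contains the proofs of Theorem~\ref{th:lyap} and Corollary~\ref{cor:proper}. We deduce Theorem~\ref{th:main}, Corollary~\ref{cor:conj}, and Theorem~\ref{th:rigid} in Section~\ref{sec:global}, and treat the plane in Section~\ref{sec:plane}.

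\section{The branch divisor}\label{sec:branch}

We begin with the universal map~\eqref{eq:form}. Let $R_0$ be the ring generated over $\ZZ$ by indeterminate coefficients of $F$ and by $\Res(F)^{-1}$. Let $R$ be the polynomial ring over $R_0$ in the coefficients of the $F_j$, graded so that those of $F_j$ have weight $j$. Recall that
\begin{equation}\label{eq:macaulay}
\Res(F)X_i^{N(d-1)+1}\text{ lies in the ideal generated by the components of }F,
\end{equation}
already before inverting $\Res(F)$. So $Y=f(X)$ makes $R[X]$ a finite $R[Y]$-module. It is projective, as both rings are regular, and has rank $d^N$. We therefore have a norm and a trace which commute with specialization. We write $f_*P$ for the norm of $P$, so that over an algebraically closed field
\[f_*P(y)=\prod_{f(x)=y}P(x),\]
with multiplicities. If $P$ defines the divisor $D$, then $f_*P$ defines $f_*D$.

For a non-zero polynomial $P$, let $P_k$ be its homogeneous part of degree $\deg(P)-k$. Also let
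\[f_\tau(X)=\tau^df(X/\tau)=F+\tau F_1+\cdots+\tau^dF_d.\]
The norm of $\sum\tau^kP_k$ under $f_\tau$ is $\tau^{d^N\deg(P)}(f_*P)(Y/\tau^d)$. Setting $\tau=0$ gives
\begin{equation}\label{eq:top}
\deg(f_*P)=d^{N-1}\deg(P)\qquad\text{and}\qquad (f_*P)_0=F_*P_0.
\end{equation}

Let $J=\det Df$, which defines the critical divisor $C_f$ in $\AA^N$, and let $\Phi=f_*J$. If we give $X$ weight $1$ and $Y$ weight $d$, then the relation $Y=f(X)$ is homogeneous. It follows that the coefficients of $J_k$ have weight $k$, and those of $\Phi_k$ have weight $dk$. Likewise the trace $T_i$ of $X_i$ has weight $1<d$, and so does not involve $Y$. This justifies the definition in the introduction: $f$ is centred exactly when $T_1=\cdots=T_N=0$. Homogeneous maps are centred, because $T_i$ has positive weight.

Now let $K$ be an algebraically closed field whose characteristic $p\geq 0$ does not divide $d$. Then $F$ is separable, and so $J_0=\det DF$ and $\Phi_0=F_*J_0$ are non-zero. We set
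\[\nu(f)=\max\{k:\Phi_k\neq 0\}.\]
This is the number of points, other than the origin, in which a general line through the origin meets $f_*C_f$, counted with multiplicity. Call $F$ \emph{admissible} if $p=0$, or if $p>d$ and one of the following holds:
\begin{enumerate}
\item[(a)] $p>N(d-1)$;
\item[(b)] the local degree of $F$ is less than $p$ outside a subset of codimension two.
\end{enumerate}
The next proof rests on the classical fact that vector fields tangent to the branch locus lift through a tamely ramified cover.

\begin{lemma}\label{lem:cone}
If $f$ is centred, $F$ is admissible, and $\nu(f)=0$, then $f=F$.
\end{lemma}

\begin{proof}
Let $Z=\{z=0\}$ be an irreducible component of $C_f$, and let $B=\{\beta=0\}$ be its image, with $z$ and $\beta$ irreducible. Write $\beta\circ f=uz^e$, with $z\nmid u$. We first check, when $p>0$, that $p\nmid e$ and that $Z\to B$ is separable.

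In case (a), the degree of $Z\to B$ divides $\deg(f_*Z)=d^{N-1}\deg(Z)$, which is prime to $p$ because $\deg(Z)\leq N(d-1)$. If $p\mid e$, then $z^e$ divides the differential of $\beta\circ f$, and hence divides $J$. This is impossible, as $\deg(J)<p$.

In case (b), the pairs $(x,\tau)$ such that $f_\tau$ has local degree at least $p$ at $x$ form a closed cone in $\AA^{N+1}$. It meets $\tau=0$ in dimension at most $N-2$, and therefore also meets $\tau=1$ in dimension at most $N-2$. So the local degree of $f$ at a general point of $Z$ is less than $p$. That local degree is $e$ times the inseparable degree of $Z\to B$, and the claim follows.

Now consider the rational vector field $\xi=(Df)^{-1}f$. It satisfies $\xi(Q\circ f)=(EQ)\circ f$ for every polynomial $Q$, where $E=\sum Y_i\,\partial/\partial Y_i$. Since $\Phi$ is homogeneous, so is its factor $\beta$, and thus $\xi(uz^e)=\deg(\beta)uz^e$. By separability, there are linear forms $y_2,\dots,y_N$ such that $z, y_2\circ f,\dots,y_N\circ f$ are \'etale coordinates at a general point of $Z$. The functions $\xi(y_i\circ f)$ are regular, so in these coordinates $\xi=a\,\partial_z+\xi'$ with $\xi'$ regular and $\xi'z=0$. We obtain
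\[\deg(\beta)=a\left(\frac{e}{z}+\frac{\partial_zu}{u}\right)+\frac{\xi'u}{u}.\]
Since $e\neq 0$ in $K$, the function $a$ has no pole along $Z$.

Thus $\xi$ has no poles in codimension one, and is polynomial. Comparing terms of top degree in $Df\cdot\xi=f$, and using $\det DF\neq 0$ and $DF\cdot X=d\cdot F$, we find that $\xi=(X-x_0)/d$ for some point $x_0$. Then $g(X)=f(X+x_0)$ satisfies $Dg\cdot X=d\cdot g$. As $1,\dots,d$ are invertible in $K$, this forces $g=F$. The barycentre of the fibres of $f$ is therefore $x_0$, and so $x_0=0$.
\end{proof}

In characteristic zero, once $\nu(f)$ is positive it must be large.

\begin{lemma}\label{lem:count}
Let $p=0$, and let $f\neq F$ be centred. Then $\nu(f)\geq(1-1/q)d^{N-1}$. If $f=F+b$, then $\nu(f)\geq (d-1)d^{N-1}$.
\end{lemma}

\begin{proof}
We may assume that $K=\CC$. For general $u\in\CC^N$, let
\[\Gamma=f^{-1}(\{su:s\in\CC^*\}).\]
This is a general fibre of the morphism $\AA^N\setminus f^{-1}(0)\to\PP^{N-1}$ induced by $f$, and so it is a smooth curve. The ramification divisor of the finite map $s:\Gamma\to\CC^*$ is cut out by $J$, whose norm $\Phi(su)$ has $\nu(f)$ zeros in $\CC^*$. By the Riemann--Hurwitz formula,
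\[\nu(f)=-\chi(\Gamma).\]

Since $\AA^N$ is irreducible, monodromy permutes the components of $\Gamma$ transitively. Say there are $r$ of them, each of degree $e$ and Euler characteristic $\chi_0$. By Lemma~\ref{lem:cone} we have $-\chi_0\geq 1$. As $[u]$ is a regular value of $f|_H$, the closure of $\Gamma$ meets $H$ transversally in $d^{N-1}$ points. Hence $re=d^{N-1}$, and each component has $e$ punctures over $s=\infty$. Each has at least one more over $s=0$, so $-\chi_0\geq e-1$. Therefore
\[\nu(f)\geq d^{N-1}\frac{\max\{1, e-1\}}{e}.\]
Since $e$ divides $d^{N-1}$, either $e=1$ or $e\geq q$, which proves the first claim.

If $f=F+b$, then $\Gamma=\{x: F(x)=su-b\text{ for some }s\neq 0\}$. Let $\ell\subseteq H$ be the line through $[u]$ and $[b]$. The map $x\mapsto[x]$ makes $\Gamma$ an unramified cover, of degree $d$, of
\[\Gamma'=(f|_H)^{-1}(\ell\setminus\{[u],[b]\}).\]
A component of $\Gamma'$ of degree $e'$ has $de'$ punctures over $[u]$ and at least one over $[b]$, so it contributes at least $de'-1\geq(d-1)e'$ to $-\chi(\Gamma')$. The degrees $e'$ sum to $d^{N-2}$, and so $-\chi(\Gamma)=-d\chi(\Gamma')\geq(d-1)d^{N-1}$.
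\end{proof}

\section{Estimates on rescaling and pushing-forward}\label{sec:push}

Suppose now that $K$ is also complete with respect to an absolute value. In the archimedean case we take $K=\CC$ with the usual absolute value. Implied constants depend only on $N$ and $d$ unless otherwise indicated, and we abbreviate $\rho=\rho(f)$ and $\theta=\theta(F)$.

Let $m(P)$ be the logarithmic Mahler measure of $P$ in the archimedean case, and $\log\|P\|$ otherwise. Then $m(PQ)=m(P)+m(Q)$, and by~\cite{mahler} the three quantities
\begin{equation}\label{eq:norms}
m(P),\qquad\log\|P\|,\qquad\sup_{\|x\|\leq 1}\log|P(x)|
\end{equation}
differ by $O(\deg(P)\log^+|2|)$. An explicit form of the next lemma is proved in~\cite{pnheights}, using the same factorization. We include a short proof.

\begin{lemma}\label{lem:push}
For $P\neq 0$ we have $m(f_*P)=d^Nm(P)+O((\theta+\rho)\deg(P))$.
\end{lemma}

\begin{proof}
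By~\eqref{eq:macaulay} we have $\log\|F(x)\|\geq d\log\|x\|-O(\theta)$. It follows that $\|f(x)\|\leq 1$ implies $\log\|x\|\leq O(\theta+\rho)$. Also, $\|x\|\leq 1$ implies $\log\|f(x)\|\leq O(\theta+\rho)$. Using~\eqref{eq:norms}, we obtain for every $Q\neq 0$
\begin{align*}
m(f_*Q)&\leq d^Nm(Q)+O((\theta+\rho)\deg(Q)),\\
m(Q\circ f)&\leq m(Q)+O((\theta+\rho)\deg(Q)).
\end{align*}
The first of these is half of the claim. For the other half, write $(f_*P)\circ f=PP'$. Taking norms gives $f_*P'=(f_*P)^{d^N-1}$. So, up to errors $O((\theta+\rho)\deg(P))$,
\[(d^N-1)m(f_*P)\leq d^Nm(P')\leq d^N\big(m(f_*P)-m(P)\big),\]
which is the required lower bound.
\end{proof}

Let $D$ be the effective divisor on $\AA^N$ defined by $P$. For $t=\log|\alpha|$, with $\alpha\in K^*$, set
\[\lambda_t(D)=m(P(\alpha X))-m(P_0(\alpha X)).\]
This is additive in $D$, and satisfies
\begin{equation}\label{eq:newton}
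\lambda_t(D)=\max_k\big(\log\|P_k\|-kt\big)-\log\|P_0\|+O(\deg(D)\log^+|2|),
\end{equation}
with no error in the non-archimedean case. In the archimedean case, Jensen's formula gives
\[\lambda_t(D)=\int\sum_{s:\,P(su)=0}\max\{0,\log|s|-t\}\,du,\]
where $du$ is the normalized Haar measure on $(S^1)^N$. In both cases, then, $\lambda_t(D)$ is a non-negative convex function of $t$, with slopes in $[-\deg(D), 0]$. In particular, for $t\geq 0$,
\begin{equation}\label{eq:convex}
\frac{d\lambda_t(D)-\lambda_{dt}(D)}{d-1}\leq\lambda_0(D)\leq\lambda_t(D)+t\deg(D).
\end{equation}

Applying Lemma~\ref{lem:push} to both $f$ and $F$, and using~\eqref{eq:top}, we have
\begin{equation}\label{eq:onestep}
\lambda_0(f_*D)=d^N\lambda_0(D)+O((\theta+\rho)\deg(D)).
\end{equation}
The error here is as large as the quantity that we want to detect. It becomes smaller at larger scales.

\begin{lemma}\label{lem:scale}
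For $t\geq\rho$ in $\log|K^*|$, and all $n\geq 0$,
\[d^{-nN}\lambda_{d^nt}(f^n_*D)=\lambda_t(D)+O(\theta\deg(D)).\]
\end{lemma}

\begin{proof}
Let $t=\log|\alpha|$. The map $g=f_{1/\alpha}$ has leading part $F$ and $\rho(g)=0$, and the norm of $P(\alpha X)$ under $g$ is $(f_*P)(\alpha^dY)$. So~\eqref{eq:onestep}, applied to $g$, gives
\[\lambda_{dt}(f_*D)=d^N\lambda_t(D)+O(\theta\deg(D)).\]
We iterate this. Since $\deg(f_*^iD)=d^{i(N-1)}\deg(D)$, the normalized errors are bounded by a geometric series.
\end{proof}

\section{The rate of escape of the critical divisor}\label{sec:escape}

With $K$ as in the previous section, we follow~\cite{ingram} and define
\[\Delta_f(D)=\lim_{n\to\infty}d^{-nN}\lambda_0(f_*^nD).\]
The limit exists by~\eqref{eq:onestep}. The function $\Delta_f$ is additive and non-negative, and satisfies $\Delta_f(f_*D)=d^N\Delta_f(D)$. If the divisors $f_*^nD$ have only finitely many irreducible components between them, then $\lambda_0(f_*^nD)$ is at most a constant times $\deg(f_*^nD)$, and so $\Delta_f(D)=0$. Thus $\Delta_f(C_f)=0$ when $f$ is PCF.

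\begin{lemma}\label{lem:delta}
For every effective divisor $D$,
\[\Delta_f(D)\geq\frac{d\lambda_\rho(D)-\lambda_{d\rho}(D)}{d-1}-O(\theta\deg(D))\]
and
\[\Delta_f(D)\leq\lambda_\rho(D)+\rho\deg(D)+O(\theta\deg(D)).\]
\end{lemma}

\begin{proof}
Note that $\rho\in\log|K^*|$, since $K$ is algebraically closed. Apply~\eqref{eq:convex} to $f_*^nD$ with $t=d^n\rho$, and divide by $d^{nN}$. Then use Lemma~\ref{lem:scale} with $t=\rho$ and $t=d\rho$, and let $n\to\infty$.
\end{proof}

We can now prove the main local estimate. Set $\kappa=d-1$ if $f$ has the form $F+b$, and $\kappa=1-1/q$ otherwise.

\begin{prop}\label{prop:local}
There is an integer $M=M(N,d)\geq 1$ such that, if $K$ has characteristic $0$ and $f$ is centred, then
\[\kappa\rho-O(\theta^*)\leq\Delta_f(C_f)\leq N(d-1)\rho+O(\theta^*),\]
where $\theta^*=\theta+\log^+|1/M|$.
\end{prop}

\begin{proof}
Any fixed $r\in R$ of weight $w$ satisfies
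\begin{equation}\label{eq:weight}
\log|r(f)|\leq w\rho+O_r(\theta).
\end{equation}
We will use this for finitely many $r$, chosen in terms of $N$ and $d$ alone. The coefficients of $J_0$ have no common zero in characteristic $0$, so they generate an ideal of $R_0$ containing a positive integer. The same is true of $\Phi_0$. For suitable $M$, it follows that $\log\|J_0\|$ and $\log\|\Phi_0\|$ are both $O(\theta^*)$. Writing $B=f_*C_f$, we deduce from~\eqref{eq:newton} and~\eqref{eq:weight} that
\begin{equation}\label{eq:small}
\lambda_\rho(C_f)=O(\theta^*)\qquad\text{and}\qquad\lambda_{d\rho}(B)=O(\theta^*).
\end{equation}
The upper bound now follows from Lemma~\ref{lem:delta}.

For the lower bound we may assume that $\rho>0$. Let $I\subseteq R$ be the homogeneous ideal generated by the $T_i$ and by the coefficients of the $\Phi_k$ with $k\geq\kappa d^{N-1}$. In the case $f=F+b$, include also the coefficients of $F_1,\dots,F_{d-1}$. By Lemma~\ref{lem:count} and the Nullstellensatz, after replacing $M$ by a multiple, there is an $n$ such that $Ma^n\in I$ for each coefficient $a$ of each $F_j$.

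Choose $a$ and $j$ with $\log|a(f)|=j\rho$. Evaluating at $f$ expresses $Ma(f)^n$ as a sum of terms $r(f)\varphi(f)$, where $\varphi$ is a coefficient of some $\Phi_k$ with $k\geq\kappa d^{N-1}$, and $r$ has weight $jn-dk$. By~\eqref{eq:weight}, one of these $k$ satisfies
\[\log\|\Phi_k\|\geq dk\rho-O(\theta^*).\]
So~\eqref{eq:newton} gives $\lambda_\rho(B)\geq(d-1)k\rho-O(\theta^*)$. By Lemma~\ref{lem:delta} and~\eqref{eq:small},
\[d^N\Delta_f(C_f)=\Delta_f(B)\geq dk\rho-O(\theta^*)\geq\kappa d^N\rho-O(\theta^*).\qedhere\]
\end{proof}

The constants cannot be improved, even when $F$ is the power map.

\begin{example}\label{ex:sharp}
For a polynomial $P$ of degree $d$ in one variable, let $G_P(a)=\lim d^{-n}\log^+|P^n(a)|$. For $t\in K$, consider
\[f=\left(X_1^d,\ (X_2^q-t^qX_1^{q-1})^{d/q}+tX_1^{d-d/q},\ X_3^d,\ \dots,\ X_N^d\right).\]
This is centred, since $f^{-1}(0)=\{0\}$, and $\rho(f)=q\log^+|t|+O(\log^+|2|)$. Let $Z_a$ be the divisor of $X_2^q-a^qX_1^{q-1}$. Then $\lambda_0(Z_a)=q\log^+|a|$, and
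\[f_*Z_a=d^{N-1}Z_{P(a)}\qquad\text{for}\qquad P(a)=(a^q-t^q)^{d/q}+t.\]
Hence $\Delta_f(Z_a)=qG_P(a)$. We have
\[C_f=\frac{q-1}{q}Z_0+\left(\frac dq-1\right)Z_t+(d-1)\sum_{i\neq 2}\{X_i=0\},\]
and all terms but the first have invariant support. The triangle inequality gives $G_P(0)\leq\log^+|t|+O(\log^+|2|)$, and so
\[\Delta_f(C_f)=(q-1)G_P(0)\leq\left(1-\frac1q\right)\rho(f)+O(\log^+|2|).\]
At the other extreme, $f=(X_1^d+t,\dots,X_N^d+t)$ satisfies
\[\Delta_f(C_f)=N(d-1)G_{z^d+t}(0)=N(d-1)\rho(f)+O(\log^+|2|).\]
\end{example}

\begin{proof}[Proof of Theorem~\ref{th:lyap}]
By Proposition~\ref{prop:local} and Example~\ref{ex:sharp}, it is enough to check that over $\CC$
\begin{equation}\label{eq:lyap}
\Delta_f(C_f)=L(f)-L(f|_H)-\log d,
\end{equation}
as was noted for the maps $AX^d+b$ in~\cite{ingram}. Let $G_n=d^{-n}\log^+\|f^n\|$. The measure $(dd^cG_n)^N$ is the normalized pull-back by $f^n$ of Haar measure on $(S^1)^N$, so
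\[d^{-nN}m(f_*^nJ)=\int\log|J|\,(dd^cG_n)^N.\]
These measures are supported in a fixed compact set, and $G_n$ converges uniformly to the Green's function $G$ of $f$. By integration by parts on $\PP^N$, the integral differs from $\int\log|J|\,(dd^cG)^N=L(f)$ by at most a constant times $\sup|G_n-G|$. The same applies to $F$ and $J_0$, and so $\Delta_f(C_f)=L(f)-L(F)$.

The formula of Bedford and Jonsson~\cite[Theorem~3.2]{bj} states that
\[L(f)=L(f|_H)+\log d+\int G\,[C_f]\wedge(dd^cG)^{N-1}.\]
When $f=F$ the integral vanishes, because on $\{G>0\}$ both $[C_F]$ and $dd^cG$ are pulled back from $\PP^{N-1}$. Hence $L(F)=L(f|_H)+\log d$, proving~\eqref{eq:lyap}.
\end{proof}

An affine conjugacy between centred maps is linear, and so $\mathsf{P}_d^N$ is the quotient of the affine variety of centred maps by $\GL_N$. Similarly, $\mathsf{M}_d^{N-1}$ is the quotient by $\GL_N$ of the variety of leading parts $F$, since conjugating by a scalar rescales $F$. The stabilizers are finite~\cite{levy}, and so both quotients are geometric.

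\begin{proof}[Proof of Corollary~\ref{cor:proper}]
Let $E\subseteq\mathsf{M}_d^{N-1}(\CC)\times\RR$ be compact. The quotient map to $\mathsf{M}_d^{N-1}(\CC)$ is open, so the first projection of $E$ lies in the image of a compact set of leading parts. Each class in $(\pi,L)^{-1}(E)$ has a centred representative with $F$ in this set, and Theorem~\ref{th:lyap} bounds $\rho$ on such representatives. Thus $(\pi,L)^{-1}(E)$ lies in a compact set, and it is closed because $L$ is continuous~\cite{bj}. The last claim follows from the continuity of $L(f|_H)$.
\end{proof}

For non-archimedean fields, we also record an estimate with no error term, which is valid in positive characteristic.

\begin{prop}\label{prop:good}
Let $K$ be non-archimedean, and let $f$ be centred. Suppose that $\theta(F)=0$, and that the reduction of $F$ is admissible. Then $\Delta_f(C_f)\geq d^{1-N}\rho(f)$. In particular, if $f$ is PCF, then its coefficients are integral.
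\end{prop}

\begin{proof}
Suppose that $\rho=\log|\alpha|>0$. The map $f_{1/\alpha}$ has integral coefficients, and its reduction is regular, centred, and not homogeneous. Returning to $f$ by means of the grading, we have $\|\Phi_0\|=1$ and $\log\|\Phi_k\|\leq dk\rho$ for all $k$. By Lemma~\ref{lem:cone}, applied to the reduction, equality holds for some $k\geq 1$. So $\lambda_{d\rho}(f_*C_f)=0$ and $\lambda_\rho(f_*C_f)\geq(d-1)\rho$. Lemma~\ref{lem:delta} now gives $d^N\Delta_f(C_f)\geq d\rho$.
\end{proof}

\section{Global results}\label{sec:global}

Let $K$ be a number field, and give each place $v$ the weight $n_v=[K_v:\QQ_v]/[K:\QQ]$. A subscript $v$ indicates a quantity from the previous sections computed at that place, so that $\hwt(f)=\sum n_v\rho_v(f)$. Let $h(f)$ be the affine height of all the coefficients of $f$. Then
\begin{equation}\label{eq:sums}
h(f)\asymp h(F)+\hwt(f)\qquad\text{and}\qquad\sum_v n_v\theta^*_v\ll h(F),
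\end{equation}
the latter because $\Res(F)^{-1}$ has the same height as $\Res(F)$.

For the divisor $D$ defined by $P$, set $h(D)=\sum n_vm_v(P)$. The canonical height is $\hat{h}_f(D)=\lim d^{-nN}h(f^n_*D)$, and Lemma~\ref{lem:push} gives
\begin{equation}\label{eq:canonical}
\hat{h}_f(D)=h(D)+O\big((h(f)+1)\deg(D)\big).
\end{equation}
The hyperplane $H$ is invariant, so it has canonical height zero, and $\hcrit(f)=\hat{h}_f(C_f)$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
The form $J_0$ defines the critical divisor $C'$ of $f|_H$, and $F_*^nJ_0$ defines the divisor $d^n(f|_H)^n_*C'$ on $H$. By~\eqref{eq:top},
\[\sum_vn_vd^{-nN}\lambda_{0,v}(f_*^nC_f)=d^{-nN}h(f_*^nC_f)-d^{-n(N-1)}h\big((f|_H)_*^nC'\big).\]
By~\eqref{eq:onestep}, the terms on the left vanish outside a finite set of places independent of $n$. Letting $n\to\infty$, we find that
\[\hrel(f)=\sum_vn_v\Delta_{f,v}(C_f)\geq 0.\]
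The inequalities follow on summing Proposition~\ref{prop:local} over all places and using~\eqref{eq:sums}. Optimality follows on summing the estimates of Example~\ref{ex:sharp}, and letting $h(t)\to\infty$.
\end{proof}

To pass to moduli spaces we use some standard facts about heights.

\begin{lemma}\label{lem:heights}
Let $\phi:V\to W$ be a morphism of quasi-projective varieties over $\Qbar$, and let $h_V$ and $h_W$ be non-negative ample heights on projective closures of $V$ and $W$.
\begin{enumerate}
\item[(i)] We have $h_W\circ\phi\ll h_V$.
\item[(ii)] We have $h_V\ll h_W\circ\phi$ on any constructible set on which $\phi$ has finite fibres.
\item[(iii)] Every $y\in\phi(V)$ has a preimage $x$ with $h_V(x)\ll h_W(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Noetherian induction, it suffices to prove (i) and (ii) on a dense open subset of each irreducible locally closed set in question. For (i), the coordinates of $\phi(x)$ are rational functions of those of $x$. For (ii), each coordinate of $x$ is a root of a monic polynomial whose coefficients are rational functions of $\phi(x)$. Finally, taking hyperplane sections and using Noetherian induction gives a constructible subset of $V$ which maps onto $\phi(V)$ with finite fibres, and so (ii) implies (iii).
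\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
By Lemma~\ref{lem:heights}(iii), each class has a centred representative with $h(F)\ll h_{\mathsf{M}}(f|_H)$. For this representative, Theorem~\ref{th:main} gives
\[h_{\mathsf{P}}(f)\ll h(f)\ll\hwt(f)+h(F)\ll\hrel(f)+h_{\mathsf{M}}(f|_H).\]
Each class also has a centred representative with $h(f)\ll h_{\mathsf{P}}(f)$. The upper bound in Theorem~\ref{th:main} then gives $\hrel\ll h_{\mathsf{P}}$, while $h_{\mathsf{M}}\circ\pi\ll h_{\mathsf{P}}$ by Lemma~\ref{lem:heights}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
After a finite extension and a conjugation, we may suppose that $f$ is defined over the function field of a smooth projective curve, that $F$ is defined over $k$, and that $f$ is centred. The local degree of $F$ at $x\neq 0$ is that of $f|_H$ at $[x]$, and so $F$ is admissible. Proposition~\ref{prop:good} now applies at every point of the curve. The coefficients of $f$ therefore have no poles, and are constant.
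\end{proof}

\section{The case $N=2$}\label{sec:plane}

From now on $N=2$. If $f|_H$ is not a Latt\`es map, then its height is controlled by $\hcrit(f|_H)$. If it is, then $\hcrit(f|_H)=0$, and we must recover the height of $f|_H$ from the lower-order terms of $f$. We do this by means of an auxiliary rational function.

Suppose that $F_1=\cdots=F_{j-1}=0$, where $1\leq j\leq d$, and set
\[w=(DF)^{-1}F_j\qquad\text{and}\qquad\omega=\operatorname{div}w=\frac{\partial w_1}{\partial X_1}+\frac{\partial w_2}{\partial X_2}.\]
Then $\omega$ is homogeneous of degree $-j$, and $J_0^2\omega$ is a polynomial.

\begin{lemma}\label{lem:nonzero}
Over $\CC$, if $f$ is centred and $F_j\neq 0$, then $\omega\neq 0$.
\end{lemma}

\begin{proof}
The vector field $w$ is non-zero and homogeneous of degree $1-j$. If it were polynomial, then $j=1$ and $w$ would be constant. In that case $f$ and $F(X+w)$ would agree in weights $0$ and $1$, and so would have the same barycentre $-w\neq 0$.

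Hence $w$ has a pole along a critical line of $F$. Near a general point of this line, there are holomorphic coordinates on the source and target in which $F(y,z)=(y,z^e)$. Since $DF\cdot w$ is holomorphic, we have $w=a\,\partial_y+b\,\partial_z$, where $a$ is holomorphic and $b$ has a pole of some order $r\geq 1$ along $z=0$. If $dX_1\wedge dX_2=U\,dy\wedge dz$, then $\omega=U^{-1}(\partial_y(Ua)+\partial_z(Ub))$, which has a pole of order $r+1$.
\end{proof}

We next bound $\omega$ in terms of the post-critical curves $B_i=f_*^iC_f$. The critical values of $f^n$ are the points of $B_1\cup\cdots\cup B_n$. If $u$ is a regular value of $F^n$, and $1\leq i\leq n$, then $(F_*^iJ_0)(u)\neq 0$, and by~\eqref{eq:top}
\[Q_i(s)=\frac{(f_*^iJ)(su)}{(F_*^iJ_0)(u)}\]
is a monic polynomial in $s$. Over $\CC$, the quantity $m(Q_i)$ is the sum of $\log^+|s|$ over its roots. The discs in the next proof are algebraic substitutes for the local stable manifolds at infinity studied in~\cite{bj}.

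\begin{lemma}\label{lem:schottky}
Let $n\geq 2$ and $l=\lfloor n/2\rfloor$. For any $f$ over $\CC$ with $F_1=\cdots=F_{j-1}=0$, and any regular value $u$ of $F^n$,
\[\sum_{F^n(x)=u}\log^+|\omega(x)|\leq jd^n\sum_{i=1}^lm(Q_i)+jd^{n-l}\sum_{i=l+1}^nm(Q_i)+O_n(1).\]
The error is independent of $f$ and $u$.
\end{lemma}

\begin{proof}
We first exhibit $\omega(x)$ as a Taylor coefficient. Let $F^n(x)=u$. For $X$ near $x$ we have $f_\tau(X)=F(X+\tau^jw(X))+O(\tau^{j+1})$, and hence
\begin{align}
\tau^{d^n}f^n(X/\tau)&=F^n(X+\tau^jw(X))+O(\tau^{j+1}),\label{eq:exp1}\\
\tau^{2d-2}J(X/\tau)&=J_0(X+\tau^jw(X))\,(1+\tau^j\omega(X))+O(\tau^{j+1}).\label{eq:exp2}
\end{align}
Indeed, the left-hand sides are $f_{\tau^{d^{n-1}}}\circ\cdots\circ f_{\tau^d}\circ f_\tau$ and $\det Df_\tau$. By the implicit function theorem, there is a unique meromorphic germ
\[\gamma_x(\tau)=\tau^{-1}(x+O(\tau))\qquad\text{with}\qquad f^n(\gamma_x(\tau))=\tau^{-d^n}u.\]
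By~\eqref{eq:exp1}, the point $X=\tau\gamma_x(\tau)$ satisfies $X+\tau^jw(X)=x+O(\tau^{j+1})$. So~\eqref{eq:exp2} gives
\[\varphi(\tau):=\frac{\tau^{2d-2}J(\gamma_x(\tau))}{J_0(x)}=1+\omega(x)\tau^j+O(\tau^{j+1}).\]

Suppose that, for some $r\geq 1$, the germ $\gamma_x$ continues holomorphically to $0<|\tau|<r^{-1/d^n}$, and avoids the critical points of $f^n$ there. We claim that
\begin{equation}\label{eq:cauchy}
\log^+|\omega(x)|\leq jd^{-n}\log r+O_n(1).
\end{equation}
We may assume that $\varphi$ is not constant. It has no zeros on $|\tau|<r^{-1/d^n}$. Each non-zero solution of $\varphi(\tau)=1$ gives an isolated solution $(\tau,\gamma_x(\tau))$ of the polynomial system
\[\tau^{d^n}f^n(X)=u,\qquad\tau^{2d-2}J(X)=J_0(x).\]
By B\'ezout's theorem, then, $\varphi$ takes the value $1$ at fewer than $e$ points, for some $e=e(n,d)$. A holomorphic $e$th root of $\varphi$ therefore omits both $0$ and some $e$th root of unity, and has modulus $1$ at the origin. Schottky's theorem bounds it by an absolute constant on the disc of half the radius, and Cauchy's estimate for $\varphi$ gives~\eqref{eq:cauchy}.

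It remains to choose the radii. Let $\log r_0=\sum_{i=1}^lm(Q_i)$, so that $su$ is a regular value of $f^l$ when $|s|>r_0$. For $y\in F^{-l}(u)$, define $\delta_y(\sigma)=\sigma^{-1}(y+O(\sigma))$ as above, by $f^l(\delta_y(\sigma))=\sigma^{-d^l}u$. The map $f^l$ is a covering over its regular values, and $\delta_y$ is single-valued near $0$. So $\delta_y$ continues to $0<|\sigma|<r_0^{-1/d^l}$, and for each such $\sigma$ the points $\delta_y(\sigma)$ are distinct.

Let $r(y)$ be the maximum of $r_0$ and the numbers $|\sigma|^{-d^l}$, for those $\sigma$ in this punctured disc with $\delta_y(\sigma)\in B_1\cup\cdots\cup B_{n-l}$. Up to a constant factor, $Q_{l+i}(s)$ is the product of $(f^i_*J)(z)$ over $z\in f^{-l}(su)$, and these points $z$ are locally holomorphic in $s$ when $|s|>r_0$. The order of vanishing of $Q_{l+i}$ at such an $s$ is thus at least the number of points of $B_i\cap f^{-l}(su)$. Each such point equals $\delta_y(\sigma)$ for at most $d^l$ pairs $(y,\sigma)$, because $\sigma^{-d^l}=s$ and $\sigma$ determines $y$. It follows that
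\begin{equation}\label{eq:radii}
\sum_{F^l(y)=u}\log r(y)\leq d^{2l}\log r_0+d^l\sum_{i=l+1}^nm(Q_i).
\end{equation}

If $F^{n-l}(x)=y$, then $f^{n-l}(\gamma_x(\tau))=\delta_y(\tau^{d^{n-l}})$ near $0$, by uniqueness. The right-hand side avoids the critical values of $f^{n-l}$ for $0<|\tau|<r(y)^{-1/d^n}$. So $\gamma_x$ continues to this punctured disc, avoiding the critical points of $f^n$, and~\eqref{eq:cauchy} holds with $r=r(y)$. There are $d^{2(n-l)}$ points $x$ over each $y$, and the lemma follows from~\eqref{eq:radii}.
\end{proof}

Since this estimate is uniform on an algebraic variety, it implies an inequality of heights without any separate work at the finite places.

\begin{lemma}\label{lem:smallpoints}
For each $\epsilon>0$ there is a constant $C_\epsilon$, depending only on $\epsilon$ and $d$, with the following property. For any $f$ over $\Qbar$ with $F_1=\cdots=F_{j-1}=0$, there are points $x\in\Qbar^2$, on infinitely many lines through the origin, such that
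\[\sum_{i=0}^2h\big(\omega(F^i(x))\big)\leq C_\epsilon(\hcrit(f)+1)+\epsilon h(f).\]
\end{lemma}

\begin{proof}
Fix $j$ and $n$, and let $V$ be the variety over $\QQ$ of pairs $(f,u)$ as in Lemma~\ref{lem:schottky}. The monic polynomials
\[A(s)=\prod_{F^n(x)=u}(s-\omega(x))\qquad\text{and}\qquad Q=\prod_{i=1}^lQ_i^{jd^n}\prod_{i=l+1}^nQ_i^{jd^{n-l}}\]
have coefficients which are regular functions on $V$. Lemma~\ref{lem:schottky} says that $\|A\|\leq C\|Q\|$ on $V(\CC)$, for some constant $C$. Let $W$ be the Zariski closure of the image of $V$ under the map $[A:Q]$ to projective space given by all of these coefficients. The image is constructible, and so it is dense in $W(\CC)$ for the complex topology. The inequality therefore holds on $W(\CC)$, and $W$ misses the linear subspace $Q=0$. Linear projection from that subspace is then a morphism on the projective variety $W$, and so on $V(\Qbar)$ we have
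\[h([A])\leq h([A:Q])=h([Q])+O_n(1).\]
The projective height of a polynomial of bounded degree is, up to a bounded error, the sum of the heights of its roots. Hence
\[\sum_{F^n(x)=u}h(\omega(x))\leq jd^n\sum_{i=1}^lh([Q_i])+jd^{n-l}\sum_{i=l+1}^nh([Q_i])+O_n(1).\]

Take $u=(1,\zeta)$, with $\zeta$ a root of unity. All but finitely many of these are regular values of $F^n$. Since $\deg(B_i)=(2d-2)d^i$, we have by~\eqref{eq:canonical}
\[h([Q_i])\leq h(B_i)+O_n(1)\leq d^{2i}\hcrit(f)+O(d^ih(f))+O_n(1).\]
Recalling that $l=\lfloor n/2\rfloor$, we obtain
\[d^{-2n}\sum_{F^n(x)=u}h(\omega(x))\leq O_n(\hcrit(f)+1)+O(d^{-n/2}h(f)),\]
where the last implied constant does not depend on $n$. The same estimate for $n-1$ and $n-2$ bounds the averages of $h(\omega(F(x)))$ and $h(\omega(F^2(x)))$ over $F^{-n}(u)$. So if $n$ is large in terms of $\epsilon$, some $x\in F^{-n}(u)$ satisfies the claimed inequality. Distinct $\zeta$ give points on distinct lines.
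\end{proof}

We now turn to Latt\`es maps, for which see~\cite{milnor}. Let $E_t$ be the Legendre elliptic curve with parameter $t\neq 0,1$. Every flexible Latt\`es map of degree $d=a^2$ is conjugate to the map $\phi_t$ induced on $E_t/\pm1=\PP^1$ by $z\mapsto az+\beta$, for some $t$ and some $\beta\in E_t[2]$. The four choices of $\beta$ give four algebraic families, and we fix one of them. For a non-constant rational function $g$, let $\Gamma(t,g)\subseteq\PP^1\times\PP^1$ be the image of $(g, g\circ\phi_t)$. The height of a point of $\PP^1\times\PP^1$ will be the sum of the heights of its coordinates.

\begin{lemma}\label{lem:lattes}
Let $t$ and $g$ be defined over $\Qbar$, with $1\leq\deg(g)\leq 8d^2$. If $\Gamma(t,g)$ has infinitely many points of height at most $\eta$, then $h(t)\ll\eta$, with a constant depending only on $d$.
\end{lemma}

\begin{proof}
We first show that, over $\CC$, a given curve $\Gamma$ has the form $\Gamma(t,g)$ for only countably many $t$. Write $E_t=\CC/\Lambda$, and let $G$ be the elliptic function obtained by composing $g$ with $E_t\to\PP^1$. Choose a periodic point $z_0$ of $z\mapsto az+\beta$ on $E_t$, of period $k$ say, at which $G$ is finite and unramified. Set $\psi(z)=G(z_0+z)$, and define a germ $\chi$ by
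\[\chi(\psi(z))=\psi(a^kz).\]
The $k$-fold composite of the correspondence $\Gamma$ is an algebraic curve, since both projections of $\Gamma$ are finite. The graph of $\chi$ is a branch of this curve at a point of the diagonal, and it is transverse to the diagonal because $a^k\neq 1$. For each $k$ there are only finitely many such branches, so $\Gamma$ determines $\chi$ up to countably many choices. By the uniqueness of the Koenigs linearization, $\chi$ determines $\psi$ up to rescaling of the variable. As $\Lambda$ is a sublattice of the period lattice of $\psi$, there are only countably many possibilities for $\Lambda$ up to homothety, and hence for $t$.

The curves $\Gamma(t,g)$ with $\deg(g)\leq 8d^2$ are irreducible and have bounded bidegree. So there is an $n=n(d)$ such that any two of them with $n$ points in common are equal. Let $S$ be the set of tuples $(t,y_1,\dots,y_n)$ such that the $y_i$ are distinct points of $\Gamma(t,g)$ for some such $g$. By Chevalley's theorem, $S$ is constructible and defined over $\QQ$. By the previous paragraph, the projection of $S(\CC)$ which forgets $t$ has countable fibres. Being constructible, these fibres are finite. Lemma~\ref{lem:heights}(ii) now gives $h(t)\ll\sum h(y_i)$ on $S(\Qbar)$.
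\end{proof}

As in~\cite{hcrit}, we conclude by absorbing a small multiple of $h(f)$.

\begin{proof}[Proof of Theorem~\ref{th:plane}]
The bound $\hcrit\ll h_{\mathsf{P}}$ follows from~\eqref{eq:canonical} and Lemma~\ref{lem:heights}(iii). For the other direction, note that $\hcrit(f)$ is the sum of the non-negative quantities $\hrel(f)$ and $\hcrit(f|_H)$.

Ingram's theorem~\cite[Theorem~1]{hcrit} states that $h_{\mathsf{M}}\asymp\hcrit$ on $\mathsf{M}_d^1$ away from the Latt\`es maps. Only finitely many classes of Latt\`es maps of degree $d$ are not flexible. So if $f|_H$ is not a flexible Latt\`es map, Corollary~\ref{cor:conj} gives
\[h_{\mathsf{P}}(f)\ll\hrel(f)+\hcrit(f|_H)=\hcrit(f).\]

Otherwise, we may conjugate so that $f$ is centred, $f|_H=\phi_t$, and $h(F)\ll h(t)$. Since $f\notin\mathsf{L}$, there is a least $j$ with $F_j\neq 0$, and the corresponding $\omega$ is non-zero by Lemma~\ref{lem:nonzero}. The function
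\[g=\frac{\omega\circ F}{\omega^d}\]
is homogeneous of degree $0$, and so is a rational function on $H$. Its degree is at most $2d(4d-4)\leq 8d^2$, because $J_0^2\omega$ is a polynomial. If $g$ were constant, then the divisor $D$ of $\omega$ on $H$ would satisfy $\phi_t^*D=dD$. As $\deg(D)=-j\neq 0$, its support would be a non-empty, finite, totally invariant set. A Latt\`es map has no such set, and so $g$ is not constant.

For all but finitely many of the lines in Lemma~\ref{lem:smallpoints}, the values $\omega(x)$ and $\omega(F(x))$ are non-zero, and then
\[\left(\frac{\omega(F(x))}{\omega(x)^d},\ \frac{\omega(F^2(x))}{\omega(F(x))^d}\right)\in\Gamma(t,g).\]
This gives infinitely many points of $\Gamma(t,g)$ of height at most
\[\eta=(d+1)\big(C_\epsilon(\hcrit(f)+1)+\epsilon h(f)\big),\]
and so $h(t)\ll\eta$ by Lemma~\ref{lem:lattes}. By Theorem~\ref{th:main} and~\eqref{eq:sums},
\[h(f)\ll\hrel(f)+h(F)\ll(C_\epsilon+1)(\hcrit(f)+1)+\epsilon h(f),\]
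with implied constants depending only on $d$. Choosing $\epsilon$ small enough in terms of $d$, we conclude that $h_{\mathsf{P}}(f)\ll h(f)\ll\hcrit(f)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plane}]
For each $n$, the classes in $\mathsf{P}_d^2\setminus\mathsf{L}$ with $f^n(C_f)\subseteq\bigcup_{i<n}f^i(C_f)$ form a constructible set defined over $\Qbar$. By Theorem~\ref{th:plane}, its algebraic points have height bounded in terms of $d$ alone. A constructible set of positive dimension has points of arbitrarily large height, so each of these sets is finite and consists of algebraic points. Their union is the PCF locus outside $\mathsf{L}$, which is therefore countable and contains no curve. The finiteness claim follows from the Northcott property.
\end{proof}

\end{document}
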